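# A short proof of the sharp C¹ linearization theorem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every hyperbolic linear part in the plane, Tong and Li determined which moduli of continuity of the derivative guarantee local $C^1$ linearizability, and found the optimal modulus of the conjugacy. We give a short, self-contained proof of their full classification. It uses no invariant manifolds, foliations or holonomies. The same proof settles the problem in every dimension for contractions whose eigenvalues have equal absolute value.

## 1. The theorem

A *modulus* is a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. We constantly use

$$\omega(ct)\le \max(1,c)\,\omega(t).\tag{1}$$

A function $u$ *has modulus* $\omega$ if $|u(z)-u(z')|\lesssim\omega(|z-z'|)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on the points, on $t$, or on running indices. In particular, statements about families of functions are uniform. A map is $C^{1,\omega}$ if its derivative has modulus $\omega$. By (1), germs of $C^{1,\omega}$ diffeomorphisms are closed under composition and inversion.

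Let $\mathcal D(\Lambda,\omega)$ be the set of $C^{1,\omega}$ germs $F$ with $F(0)=0$ and $DF(0)=\Lambda$. A *linearization* of $F$ is a $C^1$ germ $\Phi$ with

$$\Phi\circ F=\Lambda\Phi,\qquad \Phi(0)=0,\qquad D\Phi(0)=I.$$

The last condition loses nothing, since any $C^1$ conjugacy $\Phi$ can be replaced by $D\Phi(0)^{-1}\Phi$. The germs $F$ and $F^{-1}$ have the same linearizations.

Up to inversion and a linear change of coordinates, every hyperbolic matrix in dimension one or two has one of the three types below. To each type we attach a function $\Omega$ of small $t>0$, possibly infinite. Put $J(\alpha)=\int_0^1\omega(s)s^{-1-\alpha}\,ds$. For $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2)$, put $a=|\lambda_1|$ and $b=|\lambda_2|$.

**(C) Circular contractions.** Here $\Lambda\in GL(d,\mathbb R)$, with $d$ arbitrary, and all eigenvalues have the same absolute value, less than $1$. Let $\mu$ be the size of the largest complex Jordan block, and put $p=2\mu-2$ and

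$$\Omega(t)=\int_0^t\frac{\omega(s)}s\Big(\log\frac{et}s\Big)^{p}ds.$$

Foci, isotropic nodes and one-dimensional contractions have $p=0$. Planar degenerate nodes have $p=2$.

**(N) Nodes,** $0<a<b<1$. Put $\alpha_0=1-\frac{\log b}{\log a}$ and $\alpha_1=\frac{\log a}{\log b}-1>\alpha_0$, and

$$\Omega(t)=\begin{cases}\displaystyle t^{\alpha_1}\int_0^t\frac{\omega(s)}{s^{1+\alpha_1}}\,ds,& J(\alpha_1)<\infty,\\[3mm]\displaystyle\int_0^{t^{1/\alpha_0}}\frac{\omega(s)}{s^{1+\alpha_0}}\,ds+t^{\alpha_1}\int_{t^{1/\alpha_0}}^1\frac{\omega(s)}{s^{1+\alpha_1}}\,ds,& J(\alpha_1)=\infty.\end{cases}$$

This is finite exactly when $J(\alpha_0)<\infty$.

**(S) Saddles,** $0<a<1<b$. Put

$$\Omega(t)=\int_0^{t^\delta}\frac{\omega(s)}s\,ds,\qquad \delta=\frac{\min(\log(1/a),\log b)}{\log(b/a)}.$$

This is finite exactly when $\omega$ is *Dini*, meaning $J(0)<\infty$.

**Theorem.** *Let $\omega$ be a modulus. In (a) and (b), let $\Lambda$ have type (C), (N) or (S).*

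*(a) If $\Omega$ is finite, every $F\in\mathcal D(\Lambda,\omega)$ has a linearization with $\Phi,\Phi^{-1}\in C^{1,\Omega}$.*

*(b) If $\Omega$ is infinite, some $F\in\mathcal D(\Lambda,\omega)$ has no linearization. If $\Omega$ is finite, there is an $F\in\mathcal D(\Lambda,\omega)$ such that $\Omega(t)=O(\eta(t))$ as $t\to0$ for every modulus $\eta$ for which $F$ has a $C^{1,\eta}$ linearization.*

*(c) If $d\le2$ and $\Lambda\in GL(d,\mathbb R)$ is not hyperbolic, some cubic polynomial map with linear part $\Lambda$ is an analytic diffeomorphism of $\mathbb R^d$ that is not topologically linearizable at its fixed point $0$.*

### Earlier work

Sternberg [S] showed that $C^1$ regularity does not suffice for $C^1$ linearization. Hartman [H] showed that $C^{1,1}$ suffices for contractions and planar saddles. The Hölder theory was developed by Chaperon [C], Zhang and Zhang [ZZ1, ZZ2], who found the sharp planar exponents, and Newhouse [N]. Tong, Xu and Li [TXL] proved that $J(\alpha_0)<\infty$ suffices for diagonal planar contractions, and that the Dini condition is necessary in the isotropic case.

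For $d\le2$, the Theorem collects the eight main theorems of Tong and Li [TL]. Theirs is the only earlier proof of the classification that I know.

### What is new

The main contribution is the proof.

| Step | In [TL] | Here |
|---|---|---|
| Obtaining the conjugacy | Convergence proofs for the approximations in each case | One averaging lemma |
| Saddles | Two invariant foliations, their $C^1$ holonomies, a product chart, linearization on both axes, then a second pass for the modulus | One estimate for sums along two orbits |
| Nodes | Construction, regularity and straightening of a slow invariant curve | The same estimate with another weight |
| Necessity and optimality | Nine families of maps, some with extra devices for negative eigenvalues | Three maps from one bump lemma, valid for all signs |

Two statements also go beyond [TL]. First, case (C) holds in all dimensions. For these matrices, this answers the question in [TL] of how the logarithmic weight depends on the Jordan blocks. Second, in case (N) a single map is extremal, whereas [TL] proves optimality only over the whole class.

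Several ingredients are borrowed. Lemma 2 is the Markov–Kakutani averaging argument, and §3.3 is Koenigs' classical method. The slope estimate in §3.6 is the usual bunching argument [HPS]. Linearizing the slow coordinate first, and the limit formula in §4.2, come from [ZZ2]. From [TL] I take the idea of placing bumps along an orbit, the dichotomy at the end of §4.2, the entry–exit comparison in §4.3, and the map in §5. Everything used is proved below.

## 2. The moduli as series

The problem is local, so we take $\omega$ constant on $[1,\infty)$. In cases (N) and (S), put

$$\rho=b/a>1,\qquad \kappa=\begin{cases}\lambda_2/\lambda_1&\text{in case (N)},\\ 1&\text{in case (S)}.\end{cases}$$

For $0<q<1$, define

$$S_p(t)=\sum_{k\ge0}(k+1)^p\omega(q^kt),\qquad U(t)=\sum_{k\ge0}\rho^k\omega(b^kt),\qquad W_\omega(t)=\sum_{k\in\mathbb Z}|\kappa|^k\,\omega\big(\min(b^kt,a^k)\big).$$

Each of these is either a modulus or infinite for all $t>0$.

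By (1), each summand changes by a bounded factor when $k$ moves by at most $1$. So each series is comparable to the corresponding integral over real $k$. In that integral, take the argument of $\omega$ as the new variable. For $W_\omega$, split the integral where $b^kt=a^k$. The common value there is

$$t_*=t^{\log(1/a)/\log\rho}.$$

In case (N) we have $\rho=a^{-\alpha_0}=b^{-\alpha_1}$ and $t_*=t^{1/\alpha_0}$. For small $t$ we obtain the following.

- In case (C), $\Omega\asymp S_p$. The choice of $q$ affects only the constants.
- In case (N), $\Omega\asymp U$ if $J(\alpha_1)<\infty$. Otherwise $U=\infty$ and $\Omega\asymp W_\omega$.
- In case (S), $W_\omega(t)\asymp S_0(t_*)\lesssim\Omega(t)$. If $ab\ge1$, then $t_*=t^\delta$ and $W_\omega\asymp\Omega$.

In case (N), put $\omega^+(t)=\sum_{j\ge0}\omega(a^j\min(t,1))$, which is comparable to $S_0$ on $[0,1]$. Since $a^j\min(b^kt,a^k)\le\min(b^{k+j}t,a^{k+j})$, we have

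$$\omega\le\omega^+\le W_{\omega^+}\le\sum_{j\ge0}\rho^{-j}\,W_\omega\lesssim W_\omega.\tag{2}$$

Thus replacing $\omega$ by $\omega^+$ does not affect the order of $W_\omega$.

## 3. Proof of (a)

Assume that $\Omega$ is finite. Then $\omega$ is Dini.

### 3.1. Preparation

In case (C), use a norm with $|\Lambda|<1$. In cases (N) and (S), use the maximum norm and write $z=(x,y)$, $\pi_1z=x$, $\pi_2z=y$. Let $B$ be the closed ball of radius $1/2$ about $0$.

Write $F=\Lambda+f$ and multiply $f$ by a smooth cutoff at a small scale. We may then assume that $f$ is $C^{1,\omega}$ on $\mathbb R^d$, is supported in the unit ball, and satisfies $|Df|\le\varepsilon$. Here $\varepsilon$ is as small as we wish in terms of $\Lambda$.

In cases (N) and (S), suppose two points differ by $(\Delta x,\Delta y)$ and their images differ by $(\Delta x',\Delta y')$. Then

$$|\Delta y|\ge|\Delta x|\quad\Longrightarrow\quad|\Delta y'|\ge(b-\varepsilon)|\Delta y|\ge|\Delta x'|.\tag{3}$$

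**Lemma 1.** *For all $z\in\mathbb R^d$, $\sum_{k\ge0}|Df(F^kz)|\lesssim1$. In cases (N) and (S), $|DF^k|\lesssim b^k$ on $\mathbb R^2$.*

*Proof.* We have $|Df(z)|\lesssim\omega(|z|)$, and $Df(z)=0$ for $|z|>1$. For a contraction, $|F^kz|$ decreases geometrically. For a saddle, $|F^kz|$ is multiplied by at most $a+\varepsilon$ at each step while the orbit stays in $\{|y|<|x|\}$. Once the orbit has left that set, (3) shows that it is multiplied by at least $b-\varepsilon$ at each step. In either case the sum is $\lesssim\sum_{j\ge0}\omega(q^j)<\infty$ for some $q<1$. Finally, $|DF^k(z)|\le\prod_{j<k}(b+|Df(F^jz)|)\lesssim b^k$. ∎

### 3.2. Averaging

Let $\pi$ be a linear map and $L$ an invertible matrix with $\pi\Lambda=L\pi$. We use $(\pi,L)=(I,\Lambda)$ and $(\pi,L)=(\pi_i,\lambda_i)$. Put $T\psi=L^{-1}\psi\circ F$.

**Lemma 2.** *Let $\eta$ be a modulus. Suppose that for each $N$ there is a $C^1$ map $\psi_N$ on $\mathbb R^d$ with $\psi_N(0)=0$ and $D\psi_N(0)=\pi$, such that $D(T^n\psi_N)$ has modulus $\eta$ on $B$, uniformly for $0\le n\le N$. Then there is a germ $\phi\in C^{1,\eta}$ with $\phi(0)=0$, $D\phi(0)=\pi$ and $\phi\circ F=L\phi$.*

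*Proof.* All the maps $T^n\psi_N$ have value $0$ and derivative $\pi$ at $0$. By Arzelà–Ascoli, they lie in a fixed convex set of $C^{1,\eta}$ maps that is compact in $C^1(B)$. So do the averages $\phi_N=\frac1N\sum_{n<N}T^n\psi_N$. On $B$,

$$T\phi_N-\phi_N=\tfrac1N\,(T^N\psi_N-\psi_N)\to0.$$

Any limit point $\phi$ therefore satisfies $T\phi=\phi$ on $B\cap F^{-1}B$. ∎

### 3.3. Case (C), and nodes with $J(\alpha_1)<\infty$

Let $P_n=M_{n-1}\cdots M_0$ be a product of matrix functions, where $|M_k(z)|\le1+\varepsilon_k(z)$ with $\varepsilon_k\ge0$ and $\sum_k\varepsilon_k(z)\lesssim1$. All subproducts are bounded, so telescoping gives

$$|P_n|\lesssim1,\qquad|P_n(z)-P_n(z')|\lesssim\sum_k|M_k(z)-M_k(z')|.\tag{4}$$

Take $(\pi,L)=(I,\Lambda)$ and $\psi_N=\mathrm{id}$. Then $D(T^n\psi_N)=\Lambda^{-n}DF^n$ is the product of the matrices

$$M_k=I+\Lambda^{-k-1}(Df\circ F^k)\Lambda^k.$$

Suppose $|DF^k|\lesssim q^k$. By (4), this product has modulus $\sum_k|\Lambda^{-k}||\Lambda^k|\,\omega(q^kt)$ on $B$, provided the series converges.

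In case (C), take $q=|\Lambda|+\varepsilon$. Since $|\Lambda^{-k}||\Lambda^k|\lesssim(k+1)^p$, the series is $\lesssim S_p$. In case (N), take $q=b$, and the series is $U$. Lemma 2 proves (a) in both cases.

### 3.4. Sums along two orbits

In the remaining cases we compare the orbit of $z$ with an orbit that starts on the $y$-axis at time $-m$ and has the same height at time $n$. For $N=m+n$, put

$$\gamma_N(s)=F^N(0,\lambda_2^{-N}s),$$

so that $\gamma_N(0)=0$ and $\gamma_N'(0)=(0,1)$. Given a function $\tau:B\to\mathbb R$, put

$$z_k=F^kz\quad(k\ge0),\qquad \bar z_k=F^{k+m}\big(0,\lambda_2^{-m}\tau(z)\big)\quad(k\ge-m).$$

**Lemma 3.** *Suppose that $\tau(0)=0$, $\operatorname{Lip}\tau\lesssim1$, and $\pi_2z_n=\pi_2\bar z_n$ for all $z\in B$. If the functions $\beta_k$ have modulus $\nu$ on $\mathbb R^2$, then*

$$\Sigma(z)=\sum_{k=0}^{n-1}\kappa^k\beta_k(z_k)-\sum_{k=-m}^{n-1}\kappa^k\beta_k(\bar z_k)\tag{5}$$

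*has modulus $W_\nu$ on $B$, uniformly in $m$ and $n$.*

*Proof.* By Lemma 1, $z_k$ and $\bar z_k$ are Lipschitz functions of $z$ with constant $O(b^k)$.

We claim that $d_k=|z_k-\bar z_k|\lesssim a^k$ for $0\le k\le n$. The heights agree at time $n$, so (3) forces $d_k=|\pi_1(z_k-\bar z_k)|$ for all these $k$. Hence, for $k<n$,

$$d_{k+1}\le\Big(a+\sup_{[z_k,\bar z_k]}|Df|\Big)d_k.$$

Since $d_0\lesssim1$, this first gives $d_k\lesssim(a+\varepsilon)^k$. The supremum is therefore at most $|Df(z_k)|+O(\omega((a+\varepsilon)^k))$. These numbers have bounded sum, which proves the claim.

Now let $|z-z'|=t\le1$, and group the terms of (5) by $k$. The $k$th group changes by $O(|\kappa|^k\nu(b^kt))$ between $z$ and $z'$. If $k\ge0$, the group itself is $O(|\kappa|^k\nu(a^k))$ by the claim. If $k<0$, then $b^kt\le a^k$. In all cases its change is $O\big(|\kappa|^k\nu(\min(b^kt,a^k))\big)$. Sum over $k$. ∎

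It remains to choose $\psi_N$ so that the sum (5) appears in $D(T^n\psi_N)$.

### 3.5. Nodes with $J(\alpha_1)=\infty$

Put $\omega_1=\omega^+$ and $\omega_2=\omega_1^+$. Applying (2) twice gives

$$\omega_1\le\omega_2\le W_{\omega_2}\lesssim W_\omega\asymp\Omega.$$

In particular $\omega_2$ is finite, so $\omega_1$ is Dini.

By Lemma 1 and (4), with $M_k=\lambda_2^{-1}DF\circ F^k$, the matrices $\lambda_2^{-n}DF^n$ have modulus $\omega_1$ on $B$. Lemma 2 with $\psi_N=\pi_2$ gives $\phi_2\in C^{1,\omega_1}$ with $\phi_2\circ F=\lambda_2\phi_2$. Use $(x,\phi_2)$ as coordinates, and repeat §3.1 with $\omega_1$ in place of $\omega$. Now

$$F(x,y)=(\lambda_1x+g(x,y),\ \lambda_2y),\qquad g\in C^{1,\omega_1}.$$

By Lemma 1 and (4), the functions

$$u_j=\lambda_1^{-j}\partial_x(\pi_1F^j)=\prod_{i<j}\big(1+\lambda_1^{-1}g_x\circ F^i\big)$$

are bounded and have modulus $\omega_2$ on $\mathbb R^2$. Multiplying the triangular matrices $DF\circ F^i$ gives

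$$\partial_y(\pi_1F^j)=\sum_{i<j}\lambda_1^{j-1-i}\lambda_2^i\,(u_{j-1-i}\circ F^{i+1})\,(g_y\circ F^i).\tag{6}$$

Take $(\pi,L)=(\pi_1,\lambda_1)$ and

$$\psi_N(x,y)=x-\pi_1\gamma_N(y),\qquad \tau(x,y)=y.$$

Then $T^n\psi_N(z)=\lambda_1^{-n}\pi_1(z_n-\bar z_n)$. Applying (6) with $j=n$ and with $j=N$ gives

$$D(T^n\psi_N)=(u_n,\Sigma),\qquad\text{where }\ \beta_k=\lambda_1^{-1}(u_{n-1-k}\circ F)\,g_y.$$

The $\beta_k$ have modulus $\omega_2$. By Lemma 3, $D(T^n\psi_N)$ has modulus $W_{\omega_2}\lesssim\Omega$. Lemma 2 now gives $\phi_1\in C^{1,\Omega}$, and $(\phi_1,y)$ is a linearization. The change of coordinates was $C^{1,\omega_1}$, hence $C^{1,\Omega}$, so (a) follows.

### 3.6. Saddles

We first compute $D(\pi_2F^j)$. For $|s|\le1$, regard $(s,1)$ as a row vector and put

$$G(z,s)=\frac{\lambda_1s+(s,1)\,\partial_xf(z)}{\lambda_2+(s,1)\,\partial_yf(z)}.$$

Then $|G|\le1$, $|\partial_sG|\le a/b+O(\varepsilon)$, and $G$ has modulus $\omega$ in $z$. Define

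$$s_0=0,\qquad s_{j+1}(z)=G(z,s_j(Fz)),\qquad\theta_j=\log\big(1+\lambda_2^{-1}(s_j\circ F,1)\,\partial_yf\big).$$

These definitions say that $(s_j\circ F,1)\,DF=\lambda_2e^{\theta_j}(s_{j+1},1)$. By the chain rule and induction,

$$D(\pi_2F^j)=\lambda_2^j\exp\Big(\sum_{i<j}\theta_{j-1-i}\circ F^i\Big)\,(s_j,1).\tag{7}$$

Let $K_j$ be the best constant in $|s_j(z)-s_j(z')|\le K_j\,\omega(|z-z'|)$. Since $\operatorname{Lip}F\le b+\varepsilon$, inequality (1) gives

$$K_{j+1}\le\big(a/b+O(\varepsilon)\big)(b+\varepsilon)K_j+O(1).$$

The coefficient of $K_j$ is $a+O(\varepsilon)<1$, so the $K_j$ are bounded. Thus $s_j$ and $\theta_j$ have modulus $\omega$ on $\mathbb R^2$. Also $|\theta_j|\lesssim|Df|$, so the sum in (7) is bounded by Lemma 1.

By (7), the function $h_N=\pi_2\gamma_N$ satisfies $h_N'\asymp1$, so it is a diffeomorphism of $\mathbb R$. Take $(\pi,L)=(\pi_2,\lambda_2)$ and

$$\psi_N(x,y)=h_N^{-1}(y),\qquad\tau=T^n\psi_N.$$

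The definition of $\tau$ says precisely that

$$\pi_2F^N\big(0,\lambda_2^{-m}\tau(z)\big)=\pi_2F^n(z),$$

that is, $\pi_2\bar z_n=\pi_2z_n$. Differentiating this identity and using (7) on both sides gives

$$D\tau=e^{\Sigma}\,(s_n,1),\qquad\text{where }\ \beta_k=\theta_{n-1-k}.$$

Since $\Sigma$ is bounded, $\operatorname{Lip}\tau\lesssim1$. So Lemma 3 applies, and $D\tau$ has modulus $W_\omega\lesssim\Omega$ on $B$. Lemma 2 gives $\phi_2\in C^{1,\Omega}$ with $\phi_2\circ F=\lambda_2\phi_2$ and $D\phi_2(0)=\pi_2$.

Apply the same result to the germ $F^{-1}$ with the coordinates exchanged. This replaces $(a,b)$ by $(1/b,1/a)$ and leaves $\Omega$ unchanged. It gives $\phi_1$, and $\Phi=(\phi_1,\phi_2)$ is the required linearization. This completes the proof of (a). ∎

## 4. Proof of (b)

By (1) and monotonicity, it suffices to prove $\Omega(t)\lesssim\eta(t)$ along a geometric sequence of values of $t$ tending to $0$.

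Fix a smooth function $0\le\chi\le1$, compactly supported in the open unit ball and equal to $1$ near $0$.

**Lemma 4.** *Let $B(z_i,r_i)$, with $r_i\le1$, be disjoint balls that miss $0$. Let $E_i$ be matrices with $|E_i|\lesssim\omega(r_i)$. Then*

$$F(z)=\Lambda z+\sum_i\chi\Big(\frac{z-z_i}{r_i}\Big)E_i(z-z_i)$$

*belongs to $\mathcal D(\Lambda,\omega)$, and $F(z_i)=\Lambda z_i$, $DF(z_i)=\Lambda+E_i$.*

*Proof.* The $i$th summand $f_i$ satisfies $|Df_i|\lesssim\omega(r_i)$ and $|D^2f_i|\lesssim\omega(r_i)/r_i$. For $|z-z'|=t$, it follows that

$$|Df_i(z)-Df_i(z')|\lesssim\omega(r_i)\min(1,t/r_i)\le\omega(t).$$

At most two indices contribute for a given pair $z,z'$. So the derivatives of the partial sums have modulus $\omega$ uniformly. They converge pointwise, hence locally uniformly. The assertions follow. ∎

We say that $F$ is obtained by *planting* $E_i$ at $z_i$ with radius $r_i$. Below, $c>0$ is a small constant chosen to make the balls disjoint.

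### 4.1. Case (C), and saddles with $\Omega=\infty$

The argument uses only that $\Lambda$ has an eigenvalue of absolute value $q<1$ and a Jordan block of size $\mu$. For saddles, take $\mu=1$ and $p=0$.

For real matrices $X$, put $\mathcal AX=\Lambda^{-1}X\Lambda-X$. We claim that some linear functional $\ell$ satisfies

$$\ell\mathcal A^{p+1}=0\ne\ell\mathcal A^p.$$

Let $\lambda$ be the eigenvalue of the block. Choose a complex column $v$ and row $w$ such that $\lambda^{-k}\Lambda^kv$ and $\lambda^kw\Lambda^{-k}$ are polynomials in $k$ of degree exactly $\mu-1$. Then $w\Lambda^{-k}X\Lambda^kv$ is a polynomial in $k$ of degree at most $p$, with equality for some $X$. Its $j$th difference at $k=0$ is $w(\mathcal A^jX)v$. So the real or the imaginary part of $X\mapsto wXv$ serves as $\ell$.

The functionals $\ell,\ell\mathcal A,\dots,\ell\mathcal A^p$ are then linearly independent. Choose $E$ with $\ell\mathcal A^jE=2$ for $0\le j\le p$.

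Take $z_0\ne0$ in a real eigenline or eigenplane on which $\Lambda$ is a similarity of ratio $q$ for a suitable norm. Put $z_n=\Lambda^nz_0$ and $e_n=\omega(q^n)$. Plant $e_n\Lambda E$ at $z_n$ with radius $cq^n$.

Suppose $\Phi$ is a linearization, and put $X_n=D\Phi(z_n)-I$, which tends to $0$. For large $n$, the chain rule gives $I+X_n=\Lambda^{-1}(I+X_{n+1})\Lambda\,(I+e_nE)$. Hence

$$X_n-X_{n+1}=\mathcal AX_{n+1}+e_n(E+o(1)).$$

The numbers $\xi^j_n=\ell\mathcal A^jX_n$ tend to $0$ and, for large $n$, satisfy

$$\xi_n^j-\xi_{n+1}^j\ge\xi_{n+1}^{j+1}+e_n\quad(0\le j\le p),\qquad\xi_n^{p+1}=0.$$

Sum these inequalities from $n$ to infinity, successively for $j=p,p-1,\dots,0$. This gives $\xi_n^j\ge\sum_{k\ge0}\binom{k}{p-j}e_{n+k}$. Taking $j=0$, shifting $k$ by $p$ and using (1), we obtain

$$S_p(q^n)\lesssim|D\Phi(z_n)-I|.$$

So $\Phi$ can exist only if $S_p$ is finite, and $\Phi\in C^{1,\eta}$ implies $S_p(q^n)\lesssim\eta(q^n)$. This proves (b) in case (C), and its first assertion in case (S).

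### 4.2. Nodes

Let $\sigma$ be the sign of $\lambda_1\lambda_2$, so that $\lambda_2/\lambda_1=\sigma\rho$. Put $E=\begin{pmatrix}0&\lambda_1\\0&0\end{pmatrix}$ and $r_{ij}=\min(a^i,b^j)$. For all $i,j\ge0$, plant

- $\sigma^j\omega(r_{ij})E$ at $z_{ij}=(\lambda_1^i,\lambda_2^j)$, with radius $c\,r_{ij}$;
- $\sigma^j\omega(b^j)E$ at $w_j=(0,\sqrt b\,\lambda_2^j)$, with radius $c\,b^j$.

Choose $c$ so small that balls centered at different heights have disjoint projections to the $y$-axis, and the balls about the $z_{ij}$ are disjoint and miss that axis. The resulting map $F$ has second component $\lambda_2y$.

Suppose $\Phi$ is a linearization, with first component $\phi$. We work in a small forward invariant square. Fix a large $i$, let $j$ be large, and put $t=b^j$. The two families of points will detect the two halves of the series $W_\omega(t)$.

**The terms $k\ge0$.** Put $\Psi(x,y)=\phi(x,y)-\phi(0,y)$. Take $x=\lambda_1^i$ and $y$ with $|y-\lambda_2^j|<cb^j$, and write $F^k(x,y)=(x_k,\lambda_2^ky)$. The orbit of $(0,y)$ meets no ball. By the mean value theorem,

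$$\lambda_1^k\Psi(x,y)=\phi(x_k,\lambda_2^ky)-\phi(0,\lambda_2^ky)=(1+o(1))\,x_k.$$

At time $k$, the orbit of $(x,y)$ can meet only balls centered at height $\lambda_2^{j+k}$. Thus

$$x_{k+1}=\lambda_1x_k+\lambda_1\sigma^{j+k}\lambda_2^k\,(y-\lambda_2^j)\,c_k(y),$$

where $c_k(y)\ge0$, and $c_k(y)\to\omega(r_{i+k,j+k})$ as $y\to\lambda_2^j$. Consequently,

$$\Psi(x,y)=\lim_k\lambda_1^{-k}x_k=x+\sigma^j(y-\lambda_2^j)\sum_{k\ge0}\rho^kc_k(y).$$

Fatou's lemma and (1) give

$$|\Psi_y(z_{ij})|\ge\sum_{k\ge0}\rho^k\omega(r_{i+k,j+k})\ge a^i\sum_{k\ge0}\rho^k\omega\big(\min(b^kt,a^k)\big).$$

If $J(\alpha_0)=\infty$, the last series diverges, so $\Phi$ cannot exist.

From now on suppose $\Phi\in C^{1,\eta}$. Since $\Psi(x,\lambda_2^j)=x$ for all large $j$, we have $\Psi_y(x,0)=0$. Hence $|\Psi_y(z_{ij})|\lesssim\eta(t)$, and

$$\sum_{k\ge0}\rho^k\omega\big(\min(b^kt,a^k)\big)\lesssim\eta(t).\tag{8}$$

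**The terms $k<0$.** Consider the identity $D\phi(w_{j+1})DF(w_j)=\lambda_1D\phi(w_j)$. Its first entry shows that $\phi_x(w_j)$ is independent of $j$, hence equal to $1$. Its second entry then shows that $v_j=(\sigma\rho)^j\phi_y(w_j)$ satisfies

$$v_j-v_{j+1}=\rho^j\omega(b^j).$$

Also $|v_j|\lesssim\rho^j\eta(t)$, because $\phi_y(0)=0$.

If $J(\alpha_1)=\infty$, these increments have infinite sum. For large $j$ we then have $|v_j|\asymp\sum_{-\infty<k<j}\rho^k\omega(b^k)$. Dividing by $\rho^j$ gives $\sum_{k<0}\rho^k\omega(b^kt)\lesssim\eta(t)$. Together with (8), this gives $W_\omega(t)\lesssim\eta(t)$.

If $J(\alpha_1)<\infty$, then $v_j=v_\infty+\rho^jU(t)$, where the last term tends to $0$. Whether or not $v_\infty=0$, we have $|v_j|\ge\rho^jU(t)$ for large $j$. So $U(t)\lesssim\eta(t)$.

In both cases $\Omega(t)\lesssim\eta(t)$.

### 4.3. Saddles with $\Omega$ finite

By inverting and exchanging the coordinates, we may assume $ab\ge1$. Then $\Omega(t)\asymp S_0(t_*)$.

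Put $e_k=\omega(a^k)$. For $k\ge0$, plant $\operatorname{diag}(0,\lambda_2e_k)$ at $(\lambda_1^k,0)$ with radius $ca^k$. The resulting map

$$F(x,y)=\big(\lambda_1x,\ \lambda_2y\,(1+g(x,y))\big)$$

equals $\Lambda$ on both axes. On the line $x=\lambda_1^k$ we have $0\le g\le e_k$, and $g=0$ where $|y|\ge a^k$.

Let $\phi$ be the second component of a $C^{1,\eta}$ linearization. Iterating $\phi\circ F=\lambda_2\phi$ and its derivative along the axes gives, for small $x,y$ and large $i$,

$$\phi(x,0)=0,\qquad\phi(0,y)=y,\qquad\phi_y(\lambda_1^i,0)=Q:=\prod_{k\ge i}(1+e_k).$$

Fix a large $i$ and a small $\zeta>0$. Let $n$ be large and put $t=b^{-n}$. Follow the orbit $(\lambda_1^k,y_k)$, for $i\le k\le n$, that starts with $y_i=\lambda_2^{i-n}\zeta$. We have $y_k=\lambda_2^{k-n}\zeta P_k$, where $P_k\in[1,Q]$ is the product of the factors $1+g$ met before time $k$. So this orbit stays where the conjugacy equation holds, and

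$$\zeta P_n+O(a^n)=\phi(\lambda_1^n,y_n)=\lambda_2^{n-i}\phi(\lambda_1^i,y_i)=\zeta Q+O(\eta(t)).$$

Let $K$ be the least integer with $b^Kt\zeta\ge a^K$. Then $a^K\asymp t_*$, and $K/n\to\log b/\log\rho\in(0,1)$. From time $K$ on, the orbit has $|y_k|\ge a^k$, so $g=0$ along it. Hence $P_n\le\prod_{i\le k<K}(1+e_k)$, and

$$\Omega(t)\asymp\sum_{k\ge K}e_k\le Q-P_n\lesssim\eta(t)+a^n.$$

Finally, $a^n=o(a^K)$ and $a^K\lesssim e_K\lesssim\Omega(t)$. So the term $a^n$ can be absorbed on the left. This completes the proof of (b). ∎

## 5. Proof of (c)

Choose a Euclidean norm, invariant under $\Lambda$ if the eigenvalues are not real. Put

$$F(z)=(1+|z|^2)\,\Lambda z.$$

The map $z\mapsto(1+|z|^2)z$ is a bijection of each ray and has positive definite derivative. So $F$ is an analytic diffeomorphism.

If the eigenvalues are not real, then $\Lambda$ is an isometry, so $0$ is Lyapunov stable for $\Lambda$. It is not stable for $F$, since $|F^nz|\to\infty$ for every $z\ne0$.

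Otherwise $1$ or $-1$ is an eigenvalue, so $0$ is a non-isolated fixed point of $\Lambda^2$. It is an isolated fixed point of $F^2$. Indeed, if $F^2z=z\ne0$, then $(1+|z|^2)^{-1}(1+|Fz|^2)^{-1}$ is an eigenvalue of $\Lambda^2$. This number is less than $1$ and tends to $1$ as $z\to0$, so it is not an eigenvalue for small $z$.

In neither case is $F$ topologically conjugate to $\Lambda$ near $0$. ∎

## References

[C] M. Chaperon, *Invariant manifolds revisited*, Proc. Steklov Inst. Math. 236 (2002).

[H] P. Hartman, *On local homeomorphisms of Euclidean spaces*, Bol. Soc. Mat. Mexicana 5 (1960).

[HPS] M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[N] S. Newhouse, *On a differentiable linearization theorem of Philip Hartman*, arXiv:1510.03779.

[S] S. Sternberg, *Local $C^n$ transformations of the real line*, Duke Math. J. 24 (1957).

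[TL] Z. Tong and Y. Li, *Complete characterization of planar $C^1$ linearizability and optimal conjugacy regularity*, arXiv:2609.21233.

[TXL] Tong, Xu and Li (2024), as cited and described in [TL, §1.2.2].

[ZZ1] Wenmeng Zhang and Weinian Zhang, *$C^1$ linearization for planar contractions*, J. Funct. Anal. 260 (2011).

[ZZ2] Wenmeng Zhang and Weinian Zhang, *Sharpness for $C^1$ linearization of planar hyperbolic diffeomorphisms*, J. Differential Equations 257 (2014); arXiv:1305.4122.
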